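\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Tx}{{\sf Tx}}
\newcommand{\Rx}{{\sf Rx}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\ib}{\bar{i}}

\begin{document}

\title{A Short Proof of the Capacity Region of Binary Fading Interference Channels with Delayed CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Vahid, Maddah-Ali, and Avestimehr that determines the capacity region of the two-user binary fading interference channel with Delayed-CSIT. Earlier achievability proofs sort the transmitted bits into queues and then combine the queues. We replace this machinery with a single linear code: each transmitter sends random parities of its message, and then random parities of the interference it has caused. One union bound with four terms shows that this code achieves the whole region, for all values of the channel parameter. The proof also shows that a transmitter needs delayed knowledge of its own cross link only. With one more converse inequality, it gives the capacity region for an arbitrary joint distribution of the four gains, including the non-homogeneous regime left open in the original work.
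\end{abstract}

\section{Introduction}
\label{sec:intro}

In a fast-fading network, feedback about the channel state reaches a transmitter after that state has changed. Such delayed channel state information at the transmitters (Delayed-CSIT) cannot predict the channel, but it does reveal what each receiver has overheard. This was shown to be useful for erasure broadcast channels in~\cite{GT} and for multi-antenna broadcast channels in~\cite{MT}. It was then exploited to gain degrees of freedom in interference channels~\cite{MJS,GMK,VV}.

An exact capacity result was obtained by Vahid, Maddah-Ali, and Avestimehr~\cite{VMA} for the two-user Binary Fading Interference Channel (BFIC), in which each of the four links is on with probability $p$. Their converse is short, but their achievability proof is long. It uses three schemes, depending on $p$ and on the corner point to be reached. These have up to five phases, move bits between queues according to tables of sixteen channel realizations, and invoke an auxiliary multicast problem.

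The closest later work, and the simplest earlier proof that we know of, is due to Vahid and Calderbank~\cite{VC16}. They achieve the same region with fewer queues, using only delayed knowledge of the two links that leave each transmitter. Their scheme still classifies each bit by the gains it met, and then combines the classes for retransmission. In~\cite{VC17}, they carry this approach over to spatially correlated links with equal marginals.

In this work, we prove the full theorem of~\cite{VMA} with no queues, no pairing of realizations, no multicast subproblem, and no separate treatment of corner points or ranges of $p$. Each transmitter switches once, at a time fixed in advance, from coding over its message to coding over the interference it has caused. Each receiver solves one linear system. We ask directly how likely it is that the interference cancels a given nonzero codeword, and the answer is a count of fair coin flips. Apart from this count, we use only the weak law of large numbers, Fano's inequality, and elementary properties of entropy.

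Several ingredients come from earlier work. Resending linear combinations of past interference is the principle of retrospective interference alignment~\cite{MT,MJS,GMK,VV}, and making each transmitter resolve its own interference is the guiding rule of~\cite{VC16}. Linear coding that compensates for missing feedback from one receiver was used for the erasure broadcast channel in~\cite{LWV}. The union bound for random linear codes goes back to Elias~\cite{Elias}. Our four error events parallel those of Han--Kobayashi coding~\cite{HK,EGC}, with the overheard bits in the role of the common message. The converse of Theorem~\ref{thm:main} is the entropy leakage argument of~\cite{VMA}, which we reprove in condensed form. Our contribution is the code for the BFIC, its analysis, and the two extensions stated in the abstract.

Section~\ref{sec:problem} defines the model, Section~\ref{sec:results} states the theorem, and Section~\ref{sec:ideas} explains the idea informally. The complete proof is in Sections~\ref{sec:ach} and~\ref{sec:conv}. Section~\ref{sec:ext} treats general gain distributions, and Section~\ref{sec:end} lists some remaining questions.

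\section{Problem Setting}
\label{sec:problem}

Throughout, $i\in\{1,2\}$ and $\ib=3-i$. We write $Z^t=(Z[1],\ldots,Z[t])$, and logarithms are to base $2$.

\begin{definition}
In the two-user BFIC, transmitter $\Tx_i$ sends $X_i[t]\in\F$ at time $t$, and receiver $\Rx_i$ observes
\begin{equation}
Y_i[t]=G_{ii}[t]X_i[t]\oplus G_{\ib i}[t]X_{\ib}[t].
\end{equation}
The gains $G_{ij}[t]\in\{0,1\}$ are i.i.d.\ Bernoulli$(p)$ over links and over time. We put $q=1-p$ and write $G[t]$ for the four gains at time $t$.
\end{definition}

\begin{definition}
A code of length $n$ with Delayed-CSIT carries messages $W_1,W_2$, where $W_i$ is uniform on a set of size $M_i$ and $W_1,W_2,G^n$ are mutually independent. The input $X_i[t]$ is a function of $(W_i,G^{t-1})$, and $\Rx_i$ estimates $W_i$ from $(Y_i^n,G^n)$. A pair $(R_1,R_2)$ is achievable if there are codes for which $\frac1n\log M_i\to R_i$ and both error probabilities tend to zero. The capacity region is the closure of the set of achievable pairs.
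\end{definition}

We denote the useful signal and the interference produced by $\Tx_i$ by
\begin{equation}
U_i[t]=G_{ii}[t]X_i[t],\qquad V_i[t]=G_{i\ib}[t]X_i[t],
\end{equation}
so that $Y_i[t]=U_i[t]\oplus V_{\ib}[t]$.

\section{Statement of the Main Result}
\label{sec:results}

The following is Theorem~2 of~\cite{VMA}.

\begin{theorem}
\label{thm:main}
{\bf [Capacity Region with Delayed-CSIT]} For every $0\le p\le1$, the capacity region of the two-user BFIC with Delayed-CSIT consists of the pairs $(R_1,R_2)$ such that
\begin{equation}
\label{eq:region}
0\le R_i\le p,\qquad R_i+(1+q)R_{\ib}\le p(1+q)^2,\qquad i=1,2.
\end{equation}
\end{theorem}

\begin{remark}
In our code, $\Tx_i$ uses only the past values of its cross link $G_{i\ib}$, while the converse allows it all of $G^{t-1}$. The cross link alone therefore yields the whole region. This strengthens Theorem~2 of~\cite{VC16}, in which $\Tx_i$ learns its direct link as well.
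\end{remark}

\section{Overview of the Key Idea}
\label{sec:ideas}

This section is motivation only. Suppose $\Tx_i$ sends random parities of its message for $k_i$ time instants. About $(1-q^2)k_i$ of them reach at least one receiver, so $k_i\approx nR_i/(1-q^2)$ instants are enough to put the message into the network. About $pk_i\approx nR_i/(1+q)$ of them reach the unintended receiver, and Delayed-CSIT tells $\Tx_i$ which ones these are.

From then on, $\Tx_i$ sends parities of these overheard bits only. This gives $\Rx_i$ new equations but gives $\Rx_{\ib}$ no new unknowns. Over the whole block, $\Rx_{\ib}$ collects about $(1-q^2)n$ equations in its $nR_{\ib}$ message bits and $nR_i/(1+q)$ interfering bits. It has enough equations when
\[
R_{\ib}+\frac{R_i}{1+q}\le 1-q^2,
\]
which is exactly the weighted bound in~(\ref{eq:region}). What needs proof is that these equations determine the message. This is the purpose of Lemma~\ref{lem:mask} below.

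\section{Achievability Proof of Theorem~\ref{thm:main}}
\label{sec:ach}

\subsection{Transmission Strategy}

Let $W_i\in\F^{m_i}$, and fix switching times $k_1,k_2\in\{0,\ldots,n\}$. Draw four matrices $A_i\in\F^{k_i\times m_i}$ and $B_i\in\F^{(n-k_i)\times k_i}$, $i=1,2$, with independent uniform entries, and reveal them to all nodes.

\smallskip
\noindent{\bf Phase 1} [parities of the message]: At times $1,\ldots,k_i$, transmitter $\Tx_i$ sends the entries of $A_iW_i$.

\smallskip
\noindent{\bf Phase 2} [parities of the interference]: At times $k_i+1,\ldots,n$, it sends the entries of $B_iV_i^{k_i}$. It can do so because it knows $G_{i\ib}^{k_i}$ from time $k_i+1$ on.

\smallskip
\noindent{\bf Decoding}: Given the gains and the matrices, $Y_i^n$ is a linear function of $(W_1,W_2)$. Receiver $\Rx_i$ finds any message pair consistent with $Y_i^n$ and outputs its $i$th component.

\subsection{Error Analysis}

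By symmetry we consider $\Rx_1$. Fix a realization $g^n$ of the gains. Call a nonzero $w\in\F^{m_1}$ \emph{masked} if, for some $w'$, the message pair $(w,w')$ produces $Y_1^n=0$. By linearity, $\Rx_1$ decodes correctly whenever no $w$ is masked. Define the following sets of time instants:
\begin{align*}
S_1&=\{t\le k_1:\ g_{11}[t]=1\text{ or }g_{12}[t]=1\},\\
S_2&=\{t\le n:\ g_{11}[t]=1\},\\
S_3&=\{t\le n:\ g_{11}[t]=1,\ g_{21}[t]=0\},\\
S_4&=\{t\le k_1:\ t\in S_3\text{ or }g_{12}[t]=1\},\\
T&=\{k_2<t\le n:\ g_{21}[t]=1\}.
\end{align*}
Let $N_1=|S_1|$, $N_2=|S_2|$, $N_3=|S_3|+|T|$, and $N_4=|S_4|+|T|$.

\begin{lemma}
\label{lem:mask}
{\bf [Masking]} Over the choice of the matrices, each nonzero $w$ is masked with probability at most $\sum_{j=1}^4 2^{-N_j}$.
\end{lemma}

\begin{proof}
Let $x\in\F^n$ be the sequence that $\Tx_1$ sends for message $w$, and put
\[
v=\big(g_{12}[t]x[t]\big)_{t\le k_1},\qquad u=\big(g_{11}[t]x[t]\big)_{t\le k_2}.
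\]
The vectors $x,v,u$ depend on the matrices only through $(A_1,B_1)$.

Suppose $w$ is masked by $w'$. Then $V_2[t]=g_{11}[t]x[t]$ for all $t$. In particular $V_2^{k_2}=u$, so whatever $w'$ is, $\Tx_2$ sends $z=B_2u$ in its Phase~2. Index $z$ by $k_2<t\le n$. Since $V_2[t]=0$ when $g_{21}[t]=0$, the sequence $x$ vanishes on $S_3$. Since $V_2[t]=z[t]$ on $T$, we have
\begin{equation}
\label{eq:match}
z[t]=g_{11}[t]x[t]\qquad\text{for all }t\in T.
\end{equation}
If $u=0$, then $z=0$ and hence $V_2^n=0$, so $x$ vanishes on all of $S_2$. If $v=0$, then $x$ vanishes at every $t\le k_1$ with $g_{12}[t]=1$. Masking therefore implies one of four events:
\begin{enumerate}
\item $x$ vanishes on $S_1$ \quad(the case $v=0$, $u=0$);
\item $v\ne0$ and $x$ vanishes on $S_2$ \quad(the case $v\ne0$, $u=0$);
\item $v\ne0$, $x$ vanishes on $S_3$, $u\neq0$, and (\ref{eq:match}) holds;
\item $x$ vanishes on $S_4$, $u\ne0$, and (\ref{eq:match}) holds \quad(the case $v=0$, $u\ne0$).
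\end{enumerate}

A uniformly random matrix maps any fixed nonzero vector to a uniformly random vector. We apply this fact to $A_1$, $B_1$, and $B_2$ in turn.
\begin{itemize}
\item The first $k_1$ entries of $x$, namely $A_1w$, are uniform. Hence $x$ vanishes on a set $S\subseteq\{1,\ldots,k_1\}$ with probability $2^{-|S|}$.
\item Given any $A_1$ for which $v\ne0$, the remaining entries $B_1v$ are uniform. Hence, for every $S\subseteq\{1,\ldots,n\}$, the probability that $v\ne0$ and $x$ vanishes on $S$ is at most $2^{-|S|}$.
\item Given any $(A_1,B_1)$ for which $u\ne0$, the vector $z=B_2u$ is uniform. Hence (\ref{eq:match}) holds with conditional probability $2^{-|T|}$.
\end{itemize}
Thus event $j$ has probability at most $2^{-N_j}$, for $j=1,\ldots,4$.
\end{proof}

\subsection{Achievable Rates}
\label{sec:rates}

Assume $p>0$, as otherwise~(\ref{eq:region}) contains only the origin. Let $(R_1,R_2)$ be any point of~(\ref{eq:region}). Recalling that $1-q^2=p(1+q)$, set
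\begin{equation}
\label{eq:kappa}
\kappa_i=\frac{R_i}{1-q^2}\le\frac1{1+q},\qquad k_i=\lfloor\kappa_in\rfloor.
\end{equation}
By the weak law of large numbers, we have the following limits in probability:
\begin{align*}
N_1/n&\to(1-q^2)\kappa_1=R_1,\\
N_2/n&\to p\ge R_1,\\
N_3/n&\to pq+p(1-\kappa_2)=p(1+q)-\frac{R_2}{1+q}\overset{(a)}{\ge}R_1,\\
N_4/n&\to(p+pq^2)\kappa_1+p(1-\kappa_2)\overset{(b)}{\ge}p\kappa_1+pq\kappa_1=R_1,
\end{align*}
where $(a)$ is the weighted bound in~(\ref{eq:region}) with $i=2$, and $(b)$ holds because (\ref{eq:kappa}) gives $1-\kappa_2\ge q/(1+q)\ge q\kappa_1$.

Fix $\delta>0$ and take $m_i=\max\{0,\lfloor n(R_i-2\delta)\rfloor\}$. There are at most $2^{n(R_1-2\delta)}$ nonzero vectors $w$. By Lemma~\ref{lem:mask} and the union bound, the error probability at $\Rx_1$, averaged over the matrices, is at most
\begin{equation}
\label{eq:union}
\Pr\Big[\min_j N_j<n(R_1-\delta)\Big]+4\cdot2^{-n\delta},
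\end{equation}
which tends to zero. The same is true at $\Rx_2$. For each $n$, fix matrices for which the sum of the two error probabilities is at most its average. Letting $\delta\to0$ shows that $(R_1,R_2)$ lies in the capacity region.

\section{Converse Proof of Theorem~\ref{thm:main}}
\label{sec:conv}

Consider a sequence of codes achieving $(R_1,R_2)$, and define
\[
h_i[t]=H\big(X_i[t]\,\big|\,V_i^{t-1},G^{t-1}\big),\qquad h_i=\frac1n\sum_{t=1}^n h_i[t]\in[0,1].
\]
Because the CSIT is delayed, $(G[t],\ldots,G[n])$ is independent of $(X_i^t,G^{t-1})$. Given $G[t]$, the symbol $V_i[t]$ reveals $X_i[t]$ if the cross link is on, and is zero otherwise. The pair $(U_i[t],V_i[t])$ reveals $X_i[t]$ if either outgoing link is on, and is zero otherwise. Averaging over $G[t]$, we get
\begin{align}
H(V_i^n|G^n)&=\sum_t H(V_i[t]|V_i^{t-1},G^n)=np\,h_i,\label{eq:V}\\
H(U_i^n,V_i^n|G^n)&\le\sum_t H(U_i[t],V_i[t]|V_i^{t-1},G^n)=n(1-q^2)h_i.\label{eq:UV}
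\end{align}
By Fano's inequality, for some $\epsilon_n\to0$,
\begin{align}
n(R_i-\epsilon_n)&\le I(W_i;Y_i^n|W_{\ib},G^n)\overset{(a)}{=}H(U_i^n|G^n)\overset{(b)}{\le}n\min\{p,\,(1-q^2)h_i\},\label{eq:c1}\\
n(R_{\ib}-\epsilon_n)&\le I(W_{\ib};Y_{\ib}^n|G^n)\overset{(a)}{=}H(Y_{\ib}^n|G^n)-H(V_i^n|G^n)\overset{(c)}{\le}n(1-q^2-ph_i),\label{eq:c2}
\end{align}
where $(a)$ holds because, given $G^n$, the messages are independent and each input is a function of its own message; $(b)$ uses (\ref{eq:UV}) and the fact that $U_i[t]=0$ when the direct link is off; and $(c)$ uses (\ref{eq:V}) and the fact that $Y_{\ib}[t]=0$ when both links into $\Rx_{\ib}$ are off.

Inequality~(\ref{eq:c1}) gives $R_i\le p$. Adding $1+q$ times~(\ref{eq:c2}) to~(\ref{eq:c1}) cancels $h_i$ and gives $R_i+(1+q)R_{\ib}\le(1+q)(1-q^2)=p(1+q)^2$. Theorem~\ref{thm:main} is proved.

\section{Extension to the Non-Homogeneous Setting}
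\label{sec:ext}

Lemma~\ref{lem:mask} holds for each fixed $g^n$, so it does not depend on the distribution of the gains. Now let $G[t]$ be i.i.d.\ over time with an \emph{arbitrary} distribution on $\{0,1\}^4$. Omitting the time index, define
\begin{align*}
a_i&=\Pr[G_{ii}=1\text{ or }G_{i\ib}=1], & c_i&=\Pr[G_{i\ib}=1], & d_i&=\Pr[G_{ii}=1],\\
e_i&=\Pr[G_{ii}=1,\ G_{\ib i}=0], & f_i&=\Pr[G_{ii}=1,\ G_{\ib i}=G_{i\ib}=0].
\end{align*}

\begin{theorem}
\label{thm:gen}
{\bf [Capacity Region with Delayed-CSIT and Arbitrary Gains]} The capacity region consists of the nonnegative pairs $(R_1,R_2)$ for which there are $\kappa_1,\kappa_2\in[0,1]$ such that, for $i=1,2$,
\begin{equation}
\label{eq:gen}
R_i\le\min\big\{a_i\kappa_i,\ \ d_i,\ \ e_i+c_{\ib}(1-\kappa_{\ib}),\ \ (c_i+f_i)\kappa_i+c_{\ib}(1-\kappa_{\ib})\big\}.
\end{equation}
\end{theorem}

\begin{proof}
For achievability, use the code of Section~\ref{sec:ach} with $k_i=\lfloor\kappa_in\rfloor$. The four terms in~(\ref{eq:gen}) for $i=1$ are the limits of $N_1/n,\ldots,N_4/n$, so~(\ref{eq:union}) again tends to zero. The same argument applies to $\Rx_2$.

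For the converse, we show that $h_i$ can serve as $\kappa_i$. The right-hand sides of~(\ref{eq:V}) and~(\ref{eq:UV}) become $nc_ih_i$ and $na_ih_i$. Also $H(U_i^n|G^n)\le nd_i$ and $H(Y_i^n|G^n)\le n(e_i+c_{\ib})$. Hence~(\ref{eq:c1}) and~(\ref{eq:c2}) give the first three bounds, up to $\epsilon_n$. For the fourth we reveal $V_i^n$ to $\Rx_i$, as El~Gamal and Costa~\cite{EGC} did for deterministic channels:
\begin{align*}
n(R_i-\epsilon_n)&\le I(W_i;Y_i^n,V_i^n|G^n)\\
&\overset{(a)}{=}H(V_i^n|G^n)+H(Y_i^n|V_i^n,G^n)-H(V_{\ib}^n|G^n)\\
&\le nc_ih_i+\sum_tH(Y_i[t]|V_i^t,G^n)-nc_{\ib}h_{\ib}\\
&\overset{(b)}{\le}nc_ih_i+n(c_{\ib}+f_ih_i)-nc_{\ib}h_{\ib}.
\end{align*}
Here $(a)$ holds because $(W_i,G^n)$ determines $U_i^n$ and $V_i^n$, while $V_{\ib}^n$ is independent of $W_i$ given $G^n$. For $(b)$, condition on the value of $G[t]$. If $G_{\ib i}[t]=1$, which has probability $c_{\ib}$, the $t$th entropy is at most one. If $G_{ii}[t]=1$ and both cross links are off, which has probability $f_i$, it equals $h_i[t]$. In all other cases $Y_i[t]$ equals $0$ or $V_i[t]$, and the entropy is zero.

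Finally, let $n\to\infty$ along a subsequence on which $(h_1,h_2)$ converges, and call the limit $(\kappa_1,\kappa_2)$. This gives~(\ref{eq:gen}). The region so described is closed, being a projection of a compact polytope.
\end{proof}

\begin{remark}
For independent links with direct parameter $p_d$ and cross parameter $p_c$, Theorem~6 of~\cite{VMA} gives the capacity region when $p_c\ge p_d/(1+p_d)$, and the remaining range is posed there as an open problem. Theorem~\ref{thm:gen} settles it, and shows that the outer bound of~\cite{VMA} can be loose in that range. For example, let $p_d=1$ and $p_c=1/4$. By convexity and symmetry, the largest common rate is attained with $\kappa_1=\kappa_2$, and it equals
\[
\max_{0\le\kappa\le1}\ \min\Big\{\kappa,\ 1-\frac{\kappa}{4},\ \frac14+\frac{9\kappa}{16}\Big\}=\frac{10}{13},
\]
at $\kappa=12/13$. The outer bound of~\cite{VMA} allows $4/5$.
\end{remark}

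\section{Conclusion and Future Directions}
\label{sec:end}

The capacity region of the two-user BFIC with Delayed-CSIT is achieved by one random linear code with one switching time per transmitter. The four ways in which a codeword can be masked match four converse inequalities, for any distribution of the gains.

We have not treated the results of~\cite{VMA} on output feedback or on instantaneous CSIT. Nor does our code address the question raised in~\cite{VC16} of a transmitter that learns every link except its own cross link, since that is the one link the code uses. It would also be interesting to adapt the masking argument to more than two users, where different receivers overhear different sets of bits.

\end{document}
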